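\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ex}{Example}[section]

\newcommand{\Pf}{\noindent{\em Proof}. }
\newcommand{\EPf}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\dd}{\,{\rm d}}

\title{Wave packets and the universal deformation formula\\
for the affine group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that Bieliavsky's universal deformation formula defines a
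continuous associative product on the smooth vectors of any isometric, or merely
tempered, action of the group $ax+b$ on a Fr\'echet algebra. Convergence comes
from one $2\times2$ determinant. Associativity is checked on a dense set of
G\aa rding vectors, where the product is an ordinary integral which Fourier
inversion turns into a change of variables. Neither Weyl's calculus nor an
algebra of vector-valued symbols is used.
\end{abstract}

\section{Oscillating kernels on the affine group}

\subsection{Plane waves in the flat case}

On the plane with coordinates $(t,\ell)$, Weyl's product multiplies two plane
waves according to the rule
\begin{equation}\label{FLAT}
\big(g(t)\,e^{\frac i\theta p\ell}\big)\star\big(h(t)\,e^{\frac i\theta q\ell}\big)
\;=\;g(t-q)\,h(t+p)\,e^{\frac i\theta(p+q)\ell}\;.
\end{equation}
Frequencies add, and each factor is translated by the frequency of the other.
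In this form associativity is evident.

Rieffel \cite{Ri} extended Weyl's product to the smooth vectors of isometric
actions of $\R^d$ on Fr\'echet algebras. The corresponding theorem for the affine
group is due to Bieliavsky \cite[Theorem 3.1]{Bi07}. Bieliavsky and Gayral
\cite[Chapters 1--4]{BG} then proved it for tempered actions of all negatively
curved K\"ahlerian Lie groups, a generality we do not attempt. Both proofs start
from a product of functions on the group which is conjugate to Weyl's. They carry
its associativity over to non-decaying algebra-valued symbols, by approximating
these inside two nested oscillatory integrals. The power series method of
\cite{EHW} applies to spaces of analytic vectors rather than to all smooth ones.

In this note we smooth the vectors instead of truncating their orbits. The
deformed product then acts only on the smoothing functions. These are scalar and
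rapidly decreasing, and they obey a rule almost as simple as (\ref{FLAT}).
Apart from calculus, we assume only the basic properties of smooth vectors
recalled in Section \ref{SMOOTH}.

\subsection{The affine group and its kernels}

We realize the affine group $\S$ inside $SL(2,\R)$:
\begin{equation*}
(t,\ell):=\begin{pmatrix}e^{t/2}&e^{t/2}\ell\\0&e^{-t/2}\end{pmatrix}\;,
\qquad (t,\ell)(s,b)=(t+s\,,\,e^{-s}\ell+b)\;.
\end{equation*}
The coordinate $a$ of \cite{Bi07} is $t/2$. The measure ${\rm d}t\dd\ell$ is
left-invariant. So are the vector fields
\begin{equation*}
\tilde H:=\partial_t-\ell\,\partial_\ell\;,\qquad\tilde E:=\partial_\ell\;,
\end{equation*}
and their transposes $1-\tilde H$ and $-\tilde E$. On $\S^n$ we use the coordinates
$(t,\ell)\in\R^n\times\R^n$ and the fields $\tilde H_j,\tilde E_j$. The letter
$\tilde P$ stands for a left-invariant differential operator, that is, a
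polynomial in these fields.

Growth is measured by the squared Hilbert--Schmidt norm
\begin{equation*}
w(t,\ell):=e^t+e^{-t}+e^t\ell^2\;,
\end{equation*}
and on $\S^n$ by $w(x):=w(x_1)\cdots w(x_n)$. One has
\begin{equation}\label{W}
w(xy)\le w(x)w(y)\;,\qquad w(x^{-1})=w(x)\;,\qquad e^{|t_j|}\le w\;,\qquad|\ell_j|\le w\;.
\end{equation}
In particular $w^{-3}$ is integrable. The functions $e^{\pm t},e^t\ell,e^t\ell^2$
are bounded by $w$, and their span is stable under $\tilde H$ and $\tilde E$.
Hence $\tilde Pw=O(w)$, and so $\tilde P(w^{-N})=O(w^{-N})$, for all $\tilde P$
and $N$.

Let $\CT$ be the algebra of smooth functions on $\R^2$ each of whose derivatives
(order zero included) is $O(e^{N|t|})$, for some $N$ which may depend on the
derivative.

\begin{dfn}\label{KERNEL}
Let $\theta$ be a non-zero real number and let $c\in\CT$ satisfy
\begin{equation}\label{COC}
c(p,q)\,c(p+q,r)=c(p,q+r)\,c(q,r)\qquad(p,q,r\in\R)\;.
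\end{equation}
The associated {\bf kernel} is the function on $\S^2$ given by
\begin{equation*}
K:=\frac{\cosh t_1\cosh t_2}{(2\pi\theta)^2}\;c(t_2,-t_1)\;e^{\frac i\theta S}\;,
\qquad S:=\ell_2\sinh t_1-\ell_1\sinh t_2\;.
\end{equation*}
\end{dfn}

\begin{ex}\label{BIEL}
{\rm
Let $\Theta$ be an invertible element of $\CO_M(\R)$: the functions $\Theta$ and
$1/\Theta$ are smooth and each of their derivatives has polynomial growth. Put
$\Xi(a):=1/\Theta\big(\frac1{2\theta}\sinh2a\big)$. The kernel of the product
$\star^\Theta_\theta$ of \cite{Bi07} is
\begin{equation}\label{BK}
\frac4{\theta^2}\,\sqrt{\cosh t_1\cosh t_2\cosh(t_1-t_2)}\;\,
\frac{\Xi(a_1)\,\Xi(-a_2)}{\Xi(a_1-a_2)}\;e^{\frac i\theta S}\qquad(t_j=2a_j)\;.
\end{equation}
This is the kernel associated with
\begin{equation*}
c(p,q)=16\pi^2\,\frac{\kappa(p+q)}{\kappa(p)\,\kappa(q)}\;,\qquad
\kappa(p):=\sqrt{\cosh p}\;\,\Theta\Big(-\frac{\sinh p}{2\theta}\Big)\;.
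\end{equation*}
Identity (\ref{COC}) is immediate. By the chain rule every derivative of
$\kappa^{\pm1}$ grows at most exponentially, so $c\in\CT$.
}
\end{ex}

From now on, $K$ is a fixed kernel as in Definition \ref{KERNEL}.

\subsection{Oscillatory integrals}

Let $\CR$ be the algebra of polynomials in $\ell_1,\ell_2$ whose coefficients are
functions of $(t_1,t_2)$ belonging to $\CT$. It contains $w$. The next lemma says
that $K$ is a rapidly decreasing distribution, in the left-invariant version of
Schwartz's sense \cite[Chapter VII]{Sch}. As in \cite{BG}, the point is that the
left-invariant derivatives of $S$ control the coordinates.

\begin{lem}\label{IBP}
For every $g\in\CR$, the function $g\,e^{\frac i\theta S}$ is a finite sum
$\sum_j\tilde P_jh_j$ with each $h_j$ smooth and bounded.
\end{lem}
\Pf
Put $\psi:=e^{\frac i\theta S}$. The space $\CM$ of such sums is stable under
every $\tilde P$. We argue by induction on the degree $d$ of $g$ in $\ell$.

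The operator $D:=1-\theta^2(\tilde E_1^2+\tilde E_2^2)$ commutes with functions of
$t$ and multiplies $\psi$ by $\rho:=1+\sinh^2t_1+\sinh^2t_2$. If $d=0$, then
$\rho^{-N}g$ is bounded for large $N$, and so $g\psi=D^N(\rho^{-N}g\psi)\in\CM$.

Let $d\ge1$. The linear system in $(\ell_1,\ell_2)$
\begin{equation*}
\tilde H_1S=\ell_1\sinh t_2+\ell_2\cosh t_1\;,\qquad
\tilde H_2S=-\ell_1\cosh t_2-\ell_2\sinh t_1
\end{equation*}
has determinant $\cosh(t_1-t_2)$, which is invertible in $\CT$. So $\ell_1$ and
$\ell_2$ are $\CT$-linear combinations of the $\tilde H_jS$, and we can write
$g=g_0+\frac i\theta(g_1\tilde H_1S+g_2\tilde H_2S)$ with $g_0,g_1,g_2\in\CR$ of
degree less than $d$. Then
\begin{equation*}
g\psi=\tilde H_1(g_1\psi)+\tilde H_2(g_2\psi)+(g_0-\tilde H_1g_1-\tilde H_2g_2)\,\psi\;.
\end{equation*}
Since $\tilde H_j$ preserves $\CR$ and does not raise the degree, all three terms
lie in $\CM$ by the induction hypothesis.
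\EPf

\begin{dfn}
Let $V$ be a complex Fr\'echet space. A smooth map $F:\S^2\to V$ is a {\bf symbol}
if for every continuous seminorm $\nu$ there is $m$ such that
$\nu(\tilde PF)=O(w^m)$ for all $\tilde P$.
\end{dfn}

We write $\nu_r(F)$ for the pointwise maximum of the functions $\nu(\tilde PF)$,
where $\tilde P$ runs over the words of length at most $r$ in the
$\tilde H_j,\tilde E_j$. Fix $\chi\in C_c^\infty(\R^4)$ equal to $1$ near $0$, and
put $\chi_k(t,\ell):=\chi(t/k,\ell/k)$ for integers $k\ge1$. Because
$\ell_j\partial_{\ell_j}$ commutes with dilations, each $\tilde P\chi_k$ is
bounded uniformly in $k$.

\begin{prop}\label{OSC}
For every integer $m\ge0$ there are $r$ and $C$, depending only on $m$, $K$ and
$\chi$, such that
\begin{equation}\label{EST}
\nu\Big(\int_{\S^2}\chi_k\,K\,F\Big)\;\le\;C\,\sup_{\S^2}\;w^{-m}\,\nu_r(F)
\end{equation}
for all $k$, all smooth $F:\S^2\to V$ and all continuous seminorms $\nu$. If $F$
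is a symbol, then the {\bf oscillatory integral}
\begin{equation*}
\widetilde{\int}KF\;:=\;\lim_{k\to\infty}\int_{\S^2}\chi_k\,K\,F
\end{equation*}
exists in $V$, and it obeys the same bound.
\end{prop}
\Pf
By Lemma \ref{IBP}, $w^{m+3}K=\sum_j\tilde P_jh_j$ with bounded $h_j$. Let $r$ be
the largest order of the $\tilde P_j$; their transposes ${}^\tau\!\tilde P_j$ are
left-invariant. For $G\in C_c^\infty(\S^2,V)$, integration by parts and Leibniz'
rule give
\begin{equation*}
\nu\Big(\int KG\Big)=\nu\Big(\sum_j\int h_j\;{}^\tau\!\tilde P_j(w^{-m-3}G)\Big)
\le C'\int w^{-m-3}\,\nu_r(G)\;.
\end{equation*}
Taking $G=\chi_kF$ yields (\ref{EST}). If $F$ is a symbol, choose $m$ for the given
$\nu$ and take $G=(\chi_k-\chi_{k'})F$. The last integrand is then $O(w^{-3})$
uniformly in $k,k'$, and it vanishes on any given compact set once $k$ and $k'$
are large. So the sequence is Cauchy.
\EPf

The oscillatory integral of \cite[Section 3.1]{Bi07} is the extension by
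continuity of the ordinary integral, a symbol $F$ being approximated there by
$\chi_kF$. It is therefore the limit above.

\section{Quantization of wave packets}

In this section we multiply scalar functions, but keep the variables of the two
factors separate. In the flat case this is the Moyal tensor product of \cite{GL}.
On $\S^2$ the resulting operator is essentially the dual cocycle studied in
\cite{BGNT}, where its preservation of rapid decrease is derived from \cite{BG}
and where it is analysed by a partial Fourier transform. The parametrization of
frequencies by $\sinh$ is Bieliavsky's twisting map \cite{Bi02,Bi07}.

\subsection{The twisted tensor product}

Let $\CS_n$ be the space of smooth complex functions $f$ on $\S^n$ such that
$w^N\partial^\gamma f$ is bounded for every $N$ and every partial derivative
$\partial^\gamma$ in $(t,\ell)$. It is stable under every $\tilde P$. For
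$x\in\S^n$ and $y\in\S$ we write $xy:=(x_1y,\dots,x_ny)$, and similarly $yx$.
Adding a number to a vector of $\R^n$ means adding it to each component.

\begin{dfn}
The {\bf twisted tensor product} of $f\in\CS_n$ and $f'\in\CS_{n'}$ is
\begin{equation}\label{TT}
(f\circledast f')(x,x'):=\int_{\S^2}K(y,y')\,f(xy)\,f'(x'y')\dd y\dd y'\;.
\end{equation}
We denote by $f\circledast_kf'$ the same integral with $\chi_kK$ in place of $K$.
\end{dfn}

\begin{lem}\label{RAPID}
The integral (\ref{TT}) converges absolutely and defines an element of
$\CS_{n+n'}$. Moreover $f\circledast_kf'\to f\circledast f'$ pointwise, and for
every $N$ one has $f\circledast_kf'=O(w^{-N})$ uniformly in $k$.
\end{lem}
\Pf
For $y=(s,b)$ one has $f(xy)=f(t+s,e^{-s}\ell+b)$. A left-invariant derivative in
$y$ replaces $f$ by another element of $\CS_n$. A partial derivative in $x$ does
the same, and produces at most one factor $e^{-s}\le w(y)$. So for all
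$\gamma,\tilde P,N$,
\begin{equation*}
\big|\partial_x^\gamma\tilde P_y\big(f(xy)\big)\big|\le C\,w(y)^{|\gamma|}\,w(xy)^{-N}\;,
\end{equation*}
and likewise for $f'$. By (\ref{W}),
\begin{equation*}
w(xy)^{-1}\le w(x)\,w(y)^{-n}\qquad\mbox{and}\qquad w(xy)^{-1}\le w(x)^{-1}\,w(y)^n\;.
\end{equation*}
Since $|K|$ is bounded by a multiple of a power of $w$, the first inequality shows
that (\ref{TT}) converges absolutely, may be differentiated under the integral
sign, and is the pointwise limit of $f\circledast_kf'$ together with all
derivatives. The second one, inserted in (\ref{EST}) with
$m=|\gamma|+N\max(n,n')$, gives $|\partial^\gamma(f\circledast_kf')|\le Cw^{-N}$
with $C$ independent of $k$. This bound passes to the limit.
\EPf

\subsection{Addition of frequencies}

For $p\in\R^n$ we put $\bar p:=p_1+\dots+p_n$.

\begin{dfn}
A function $f\in\CS_n$ is a {\bf wave packet} with data $(\phi,\lambda)$ if
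\begin{equation*}
f(t,\ell)=\int_{\R^n}\phi(t,p)\;e^{\frac i\theta\langle\lambda(p),\ell\rangle}\dd p\;,
\end{equation*}
where $\phi\in C_c^\infty(\R^n\times\R^n)$ and $\lambda:\R^n\to\R^n$ is a smooth map
with $\sum_j\lambda_j(p)=\sinh\bar p$.
\end{dfn}

\begin{ex}\label{GH}
{\rm
Let $g\in C_c^\infty(\R)$ and let $h$ be a Schwartz function whose Fourier
transform has compact support. Then $g(t)h(\ell)$ is a wave packet on $\S$: write
the frequency as $\theta^{-1}\sinh p$ in the inversion formula for $h$.
}
\end{ex}

Here is the analogue of (\ref{FLAT}).

\begin{prop}\label{RULE}
If $f\in\CS_n$ and $f'\in\CS_{n'}$ are wave packets with data $(\phi,\lambda)$ and
$(\phi',\lambda')$, then $f\circledast f'$ is a wave packet with data
\begin{equation*}
c(\bar p,\bar q)\;\phi(t-\bar q,p)\;\phi'(t'+\bar p,q)\qquad\mbox{and}\qquad
\big(e^{\bar q}\lambda(p)\,,\,e^{-\bar p}\lambda'(q)\big)\;,
\end{equation*}
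where $(p,q)\in\R^n\times\R^{n'}$.
\end{prop}
\Pf
Fix $x=(t,\ell)$ and $x'=(t',\ell')$. Write $y=(s_1,b_1)$ and $y'=(s_2,b_2)$. Then
\begin{equation*}
f(xy)=\int\phi(t+s_1,p)\;e^{\frac i\theta e^{-s_1}\langle\lambda(p),\ell\rangle}\;
e^{\frac i\theta b_1\sinh\bar p}\dd p\;,
\end{equation*}
and similarly for $f'(x'y')$. The substitution $\xi:=(\sinh s_2,-\sinh s_1)$ is a
diffeomorphism of $\R^2$ with ${\rm d}\xi=\cosh s_1\cosh s_2\dd s$. Put
$\eta:=(\sinh\bar p,\sinh\bar q)$. Integrating over $b$ last in (\ref{TT}), we get
\begin{equation*}
(f\circledast f')(x,x')=\frac1{(2\pi\theta)^2}\int\!{\rm d}b\int\!{\rm d}p\dd q\int\!{\rm d}\xi\;\,
e^{\frac i\theta\langle b,\eta-\xi\rangle}\;\Phi(\xi,p,q)\;,
\end{equation*}
where
\begin{equation*}
\Phi:=c(s_2,-s_1)\;\phi(t+s_1,p)\;\phi'(t'+s_2,q)\;
e^{\frac i\theta\left(e^{-s_1}\langle\lambda(p),\ell\rangle+e^{-s_2}\langle\lambda'(q),\ell'\rangle\right)}
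\end{equation*}
is smooth and compactly supported in $(\xi,p,q)$. The integral over $\xi$
therefore decreases rapidly in $b$, uniformly in $(p,q)$, and we may integrate
over $b$ before $(p,q)$. By Fourier inversion this evaluates $\Phi$ at $\xi=\eta$,
that is, at $(s_1,s_2)=(-\bar q,\bar p)$, which gives the stated data. The new
frequencies have the required sum, because
\begin{equation*}
e^{\bar q}\sinh\bar p+e^{-\bar p}\sinh\bar q=\sinh(\bar p+\bar q)\;.
\end{equation*}
Finally, $f\circledast f'\in\CS_{n+n'}$ by Lemma \ref{RAPID}.
\EPf

\begin{cor}\label{ASS}
For wave packets $f_1,f_2,f_3$ on $\S$ one has
$(f_1\circledast f_2)\circledast f_3=f_1\circledast(f_2\circledast f_3)$.
\end{cor}
\Pf
Let $f_j$ have data $(\phi_j,\sinh)$. By Proposition \ref{RULE} applied twice, and
by (\ref{COC}), both sides have the data
\begin{gather*}
c(p_1,p_2)\,c(p_1+p_2,p_3)\;\phi_1(t_1-p_2-p_3,p_1)\;\phi_2(t_2+p_1-p_3,p_2)\;\phi_3(t_3+p_1+p_2,p_3)\;,\\
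\big(e^{p_2+p_3}\sinh p_1\;,\;e^{p_3-p_1}\sinh p_2\;,\;e^{-p_1-p_2}\sinh p_3\big)\;.
\end{gather*}
\EPf

\section{The universal deformation formula}

\subsection{Smooth vectors}\label{SMOOTH}

Let $\A$ be a Fr\'echet algebra, that is, a complex Fr\'echet space with a jointly
continuous associative product. Let $\alpha$ be a strongly continuous action of
$\S$ on $\A$ by automorphisms. We assume that $\alpha$ is {\bf tempered}: for every
continuous seminorm $\nu$ there are $m$ and a continuous seminorm $\nu'$ with
\begin{equation}\label{TEMP}
\nu(\alpha_xu)\le w(x)^m\,\nu'(u)\qquad(x\in\S,\ u\in\A)\;.
\end{equation}
An isometric action is tempered, with $m=0$.

We recall the standard facts (see \cite[Section 4.4.1]{War}). The space
$\A_\infty$ of vectors with smooth orbit map is a Fr\'echet space for the seminorms
$u\mapsto\nu(Qu)$, where $Q$ runs over the enveloping algebra of the Lie algebra
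of $\S$. By Leibniz' rule it is a Fr\'echet algebra. It is $\alpha$-stable, its
orbit maps are smooth with values in $\A_\infty$, and
\begin{equation*}
\tilde P_x(\alpha_xu)=\alpha_x(Pu)\;,\qquad Q(\alpha_xu)=\alpha_x\big((\Ad_{x^{-1}}Q)\,u\big)\;.
\end{equation*}
For $x=(t,\ell)$ one has $\Ad_{x^{-1}}H=H+\ell E$ and $\Ad_{x^{-1}}E=e^{-t}E$. These
coefficients are bounded by $w(x)$, so (\ref{TEMP}) also holds on $\A_\infty$. From
now on all seminorms, limits and integrals are taken in $\A_\infty$.

\begin{lem}\label{CONT}
The formula
\begin{equation}\label{UDF}
u\star v:=\widetilde{\int}K(y,y')\;\alpha_y(u)\,\alpha_{y'}(v)\dd y\dd y'
\end{equation}
defines a jointly continuous bilinear map $\A_\infty\times\A_\infty\to\A_\infty$.
\end{lem}
\Pf
Given $\nu$, continuity of the product and (\ref{TEMP}) provide $m$ and $\nu'$
such that, for all $P$ and $Q$,
\begin{equation*}
\nu\big(\tilde P_y\tilde Q_{y'}(\alpha_y(u)\,\alpha_{y'}(v))\big)
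=\nu\big(\alpha_y(Pu)\,\alpha_{y'}(Qv)\big)\le w(y,y')^m\,\nu'(Pu)\,\nu'(Qv)\;.
\end{equation*}
Now apply Proposition \ref{OSC}.
\EPf

\subsection{G\aa rding vectors}

We use G\aa rding's smoothing \cite{Ga}, in several variables and with wave packets
in place of test functions. For $f\in\CS_n$ and
${\bf v}=(v_1,\dots,v_n)\in\A_\infty^n$, put
\begin{equation*}
[f;{\bf v}]:=\int_{\S^n}f(x^{-1})\;\Psi_{\bf v}(x)\dd x\;,\qquad
\Psi_{\bf v}(x):=\alpha_{x_1}(v_1)\cdots\alpha_{x_n}(v_n)\;.
\end{equation*}
The map $\Psi_{\bf v}$ is continuous and each of its seminorms is $O(w^m)$ for some
$m$, so the integral converges absolutely.

\begin{lem}\label{GARD}
\begin{enumerate}
\item[(i)] The vectors $[f;v]$, with $f$ a wave packet on $\S$ and $v\in\A_\infty$,
are dense in $\A_\infty$.
\item[(ii)] For $f\in\CS_n$, $f'\in\CS_{n'}$, ${\bf v}\in\A_\infty^n$ and
${\bf v}'\in\A_\infty^{n'}$, one has
\begin{equation*}
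[f;{\bf v}]\star[f';{\bf v}']=[f\circledast f';{\bf v},{\bf v}']\;.
\end{equation*}
\end{enumerate}
\end{lem}
\Pf
(i) Take $g,h$ as in Example \ref{GH}, with $\int g=\int h=1$. For
$0<\varepsilon\le1$, the function
$f_\varepsilon(t,\ell):=\varepsilon^{-2}g(t/\varepsilon)h(\ell/\varepsilon)$ is a wave
packet. The inversion $(t,\ell)\mapsto(-t,-e^t\ell)$ has Jacobian $e^t$, so
\begin{equation*}
[f_\varepsilon;v]=\int g(t)\,h(\ell)\,e^{\varepsilon t}\;
\alpha_{(\varepsilon t,\varepsilon\ell)^{-1}}(v)\dd t\dd\ell\;.
\end{equation*}
For $t$ in the support of $g$ we have $w(\varepsilon t,\varepsilon\ell)\le C(1+\ell^2)$.
By (\ref{TEMP}) and dominated convergence, $[f_\varepsilon;v]\to v$ as
$\varepsilon\to0$.

(ii) Since $\alpha_y(\Psi_{\bf v}(x))=\Psi_{\bf v}(yx)$ and ${\rm d}x$ is left-invariant,
\begin{equation*}
\alpha_y[f;{\bf v}]=\int f(x^{-1}y)\,\Psi_{\bf v}(x)\dd x\qquad(y\in\S)\;.
\end{equation*}
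As $\chi_k$ has compact support, Fubini's theorem gives
\begin{multline*}
\int(\chi_kK)(y,y')\;\alpha_y[f;{\bf v}]\;\alpha_{y'}[f';{\bf v}']\dd y\dd y'\\
=\int(f\circledast_kf')(x^{-1},x'^{-1})\;\Psi_{\bf v}(x)\,\Psi_{{\bf v}'}(x')\dd x\dd x'\;.
\end{multline*}
Let $k\to\infty$. The left side tends to $[f;{\bf v}]\star[f';{\bf v}']$ by
definition. On the right,
$\Psi_{\bf v}(x)\Psi_{{\bf v}'}(x')=\Psi_{({\bf v},{\bf v}')}(x,x')$ because $\A$ is
associative. By Lemma \ref{RAPID} and dominated convergence, this side tends to
$[f\circledast f';{\bf v},{\bf v}']$.
\EPf

\subsection{The deformed algebra}

\begin{thm}\label{MAIN}
Let $\alpha$ be a strongly continuous tempered action of $\S$ by automorphisms of a
Fr\'echet algebra $\A$, and let $K$ be a kernel as in Definition \ref{KERNEL}. Then
(\ref{UDF}) is a jointly continuous associative product on $\A_\infty$.

In particular, for every strongly continuous isometric action, every real
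$\theta\ne0$ and every invertible $\Theta\in\CO_M(\R)$, Bieliavsky's product
$\star^\Theta_\theta$ makes $\A_\infty$ an associative topological algebra.
\end{thm}
\Pf
Lemma \ref{CONT} gives existence and continuity. By Lemma \ref{GARD} (i), it then
suffices to check associativity on vectors $u_j=[f_j;v_j]$, where $f_1,f_2,f_3$ are
wave packets on $\S$. For these, Lemma \ref{GARD} (ii) and Corollary \ref{ASS} give
\begin{align*}
(u_1\star u_2)\star u_3&=\big[(f_1\circledast f_2)\circledast f_3\,;\,v_1,v_2,v_3\big]\\
&=\big[f_1\circledast(f_2\circledast f_3)\,;\,v_1,v_2,v_3\big]=u_1\star(u_2\star u_3)\;.
\end{align*}
The last assertion is the case of Example \ref{BIEL}.
\EPf

\begin{rmk}
{\rm
(i) In \cite[Theorem 2.1]{Bi07} the function $\Xi$ is defined for invertible
$\Theta\in\CO_M(\R)$. Section 3.3 of that paper imposes symbol estimates on
$\Theta$, with the purpose of making the quotient of $\Xi$'s in (\ref{BK}) bounded
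together with all its derivatives. We do not need these estimates. Either
invertibility of $\Theta$ or that boundedness property is enough on its own to
give $c\in\CT$, and hence Theorem \ref{MAIN}.

\noindent (ii) Upper bounds on a nowhere vanishing $\Theta$ cannot replace
invertibility. Take $\Theta(\xi)=e^{-\xi^2}$ and let $\S$ act on $\A=C_0(\S)$ by
right translations. Choose $0\le g\in C_c^\infty(\R)$ with $g(0)>0$, and let
$u_\sigma$ be the wave packet with $\phi(t,p)=g(t)\,g(\sinh p-\sigma)\cosh p$. Since
$u_\sigma=e^{i\sigma\ell/\theta}u_0$, its seminorms in $\A_\infty$ grow polynomially in
$\sigma$. The supports in $t$ being compact, the integral
$(u_\sigma\star u_{-\sigma})(x)=(u_\sigma\circledast u_{-\sigma})(x,x)$ still converges
absolutely, and the computation of Proposition \ref{RULE} still evaluates it. At
$x=(t,0)$ with $\sinh t=-\sigma$, the resulting integrand is non-negative. On its
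support, $t+p$ and $t-q$ tend uniformly to $0$ as $\sigma\to+\infty$, while
$\log c(p,q)\sim\sigma^2/2\theta^2$. So the value grows faster than any power of
$\sigma$, and the formula does not define a continuous product.
}
\end{rmk}

\end{document}
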